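# Bank monitoring incentives in large pools: contagion versus frailty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bank monitoring problem of Pagès and Possamaï [20] when the number $I$ of loans is large. If the default intensity is public, then, whatever its dependence on the past, moral hazard costs investors an amount of order $\sqrt{I\log I}$. For mean-field contagion with systematic factors, including self-exciting intensities, we find the exact asymptotics. They are governed by a scalar backward equation, which also gives the bank's optimal stake and an explicit asymptotically optimal contract. If the level of the intensity is hidden from both parties, every contract enforcing permanent monitoring loses a fixed fraction of the pool. The best contracts lose an amount of order $I^{2/3}(\log I)^{1/3}$, which is attained by leaving a few loans unmonitored on purpose. Two pools with the same law of defaults can therefore have agency costs of different orders.

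## 1 Introduction

The continuous-time theory of moral hazard developed by DeMarzo and Sannikov [7], Sannikov [23] and Biais et al. [4] describes optimal contracts through the agent's continuation utility. Pagès [19] and Pagès and Possamaï [20] brought it to securitization. In their model, an impatient bank with limited liability monitors $I$ loans for investors, and the default intensity depends on the number of past defaults. The best contract enforcing permanent monitoring is computed from a chain of $I$ Hamilton–Jacobi–Bellman equations. Hernández Santibáñez et al. [13] added adverse selection. General reduction and existence theorems are now available [6, 16], as is a regularity theory for a Brownian model with limited liability [5].

These results concern a problem of fixed size. They leave open the question behind the model: how large a stake must the bank keep, and how does this depend on the reason why defaults are correlated? Two reasons are well documented. Under *contagion*, observed defaults raise the intensity of the other loans [2]. Under *frailty*, all loans are exposed to a factor that nobody observes [10]. The recursion of [20] covers neither frailty nor self-exciting contagion.

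We answer the question for large pools. Call *agency cost* the difference between the first-best value of the pool and the most that investors can obtain. Its order is given by the following table, in which every entry is both an upper and a lower bound. The last column assumes that monitoring is efficient.

| Default intensity | Permanent monitoring | All contracts |
|---|---|---|
| observable | $\sqrt{I\log I}$ | $\sqrt{I\log I}$ |
| hidden level | $I$ | $I^{2/3}(\log I)^{1/3}$ |

For observable mean-field intensities, Theorem 3.6 shows that the agency cost is equivalent to

$$\sqrt{I\log I}\,\Big(Y_0+r\int_0^\infty \mathbb E[Y_t]\,dt\Big),\qquad\text{where}\quad dY_t=\Big(rY_t-\frac{\sigma_t^2}{2Y_t}\Big)dt+dM_t .$$

Here $r$ is the bank's discount rate, $\sigma^2$ is an explicit variance rate and $M$ is a martingale. When $r>0$, every asymptotically optimal contract gives the bank a stake close to $\sqrt{I\log I}\,Y_t$. The second line of the table is Theorem 4.1. It shows that the usual restriction to full effort, harmless at leading order under contagion, changes the order of the cost under frailty. We use neither a Markov structure nor martingale representation.

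That diversification reduces the rent of a delegated monitor goes back to Diamond [9]; see also Laux [17]. Hartman-Glaser et al. [12] and Malamud et al. [18] study securitization with a single initial effort, and [18] obtains convergence to the first best for many assets. For a one-shot action, Frick et al. [11] find an exponential rate. Our bank can instead shirk slightly and adaptively, which brings the problem closer to repeated agency. There, Radner [22] introduced review strategies, and Hörner and Takahashi [15] and Sugaya and Wolitzky [24] identified the square-root power order of the inefficiency in the discount rate. Our lower bounds share with [24] the idea of measuring how detectable small deviations are. We need it in a sharp form, to obtain the logarithm and the constant. The backward equation is akin to those of optimal liquidation [1].

With a hidden parameter, a shirking agent also manipulates the principal's beliefs. Prat and Jovanovic [21] and DeMarzo and Sannikov [8] analyse this in Gaussian models. Bhaskar and Mailath [3] show that, with spot contracts, inducing effort in every period is never optimal over long horizons. Filtering a common shock by relative performance is due to Holmström [14]. The difficulty here is that a single agent controls every loan, including any that might serve as a benchmark. To our knowledge, the bounds in the table and the exact asymptotics are new.

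Section 2 sets up the model. Section 3 derives a candidate contract for observable intensities and verifies its asymptotic optimality. Section 4 treats hidden intensities. Technical proofs are gathered in the Appendix.

## 2 The model

### 2.1 Notations and preliminaries

All parties are risk neutral. Investors do not discount, and the bank discounts at rate $r\ge0$. For each $I$ we are given a filtered probability space $(\Omega,\mathbb G,\mathbb P)$ with distinct default times $\tau^1,\dots,\tau^I$. All filtrations satisfy the usual conditions. Put

$$N^i_t=1_{\{\tau^i\le t\}},\qquad N_t=\sum_iN_t^i,\qquad J_t=I-N_t .$$

Each loan pays $\mu>0$ per unit time until it defaults. The measure $\mathbb P$ describes a fully monitored pool. Under it, $N^i$ has $\mathbb G$-intensity $\alpha_t1_{\{t\le\tau^i\}}$, where $\alpha$ is predictable with values in a fixed interval $[a_-,a_+]\subset(0,\infty)$.

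The bank and the investors observe a filtration $\mathbb F\subset\mathbb G$. It contains the defaults, and may also contain economic factors and public lotteries. The intensity is *observable* if $\mathbb F=\mathbb G$.

A *strategy* is an $\mathbb F$-predictable process $s=(s^i)$ with values in $[0,1]^I$. Loan $i$ is monitored if $s^i=0$ and neglected if $s^i=1$. Intermediate values represent part-time monitoring. The bank enjoys private benefits at rate $Bk^s_t$, where $B>0$ and

$$k^s_t=\sum_i s^i_t1_{\{t\le\tau^i\}} .$$

Given $\varepsilon>0$, let $\mathbb P^s$ be the probability with bounded density

$$\frac{d\mathbb P^s}{d\mathbb P}=\prod_i\big(1+\varepsilon s^i_{\tau^i}\big)\,\exp\Big(-\varepsilon\int_0^\infty\alpha_tk^s_t\,dt\Big).$$

By Girsanov's theorem, loan $i$ has hazard rate $\alpha_t(1+\varepsilon s^i_t)$ under $\mathbb P^s$.

A filtration $\mathcal Z\subset\mathbb G$ is *exogenous* if its bounded martingales are $\mathbb G$-martingales that do not jump at default times. They then remain martingales under every $\mathbb P^s$, and $\mathbb P^s=\mathbb P$ on $\mathcal Z_\infty$.

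We write $\kappa=B/\varepsilon$ and $L=\sqrt{I\log I}$. The letters $c,C$ denote positive constants that depend neither on $I$ nor on the contract. Estimates are meant for $I$ large enough.

### 2.2 Description of the contracts

A contract $(D,\tau,s)$ consists of:

- cumulative payments $D$ to the bank, which are $\mathbb F$-adapted, càdlàg and non-decreasing, with $D_{0-}=0$ and $\mathbb E[D_\infty]<\infty$;
- an $\mathbb F$-stopping time $\tau\le\infty$ at which the pool is liquidated;
- a recommended strategy $s$, which vanishes after $\tau$.

The monotonicity of $D$ expresses limited liability. A liquidated pool yields nothing, but we let the default times run on for bookkeeping. In the contracts we construct, payments due after $\tau$ are known at $\tau$ and could be settled then.

If the bank plays $s'$, it obtains

$$U(s')=\mathbb E^{s'}\Big[\int_{[0,\infty)}e^{-rt}dD_t+B\int_0^\tau e^{-rt}k^{s'}_tdt\Big].$$

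The contract is *incentive-compatible* if $U:=U(s)\ge U(s')$ for all $s'$. Investors then obtain

$$v=\mathbb E^s\Big[\int_0^\tau\mu J_t\,dt-D_\infty\Big].$$

Let $v_I(u)$ be the supremum of $v$ over incentive-compatible contracts with $U\ge u$. Let $v^0_I(u)$ be the same supremum under *permanent monitoring*, that is, with $s=0$. The contracts of [20] belong to this smaller class, since their incentive constraint is linear in $k$.

With $F_I=\mathbb E\int_0^\infty\mu J_tdt$, the agency costs at reservation utility $u\ge0$ are

$$\Gamma_I(u)=F_I-u-v_I(u)\ \le\ \Gamma^0_I(u)=F_I-u-v^0_I(u).$$

Thus $\Gamma_I(0)$ is the value that cannot be pledged to investors. The infimum of $\Gamma_I(u)$ over $u$ is the loss of social surplus.

### 2.3 Economic assumptions

Each of the next three assumptions is used only where it is named.

**Assumption 2.1.** *There are $c_1,c_2>0$ such that, for all $I$ and $s$,*

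$$c_1\,\mathbb E^s\!\int_0^\infty k^s_tdt\ \le\ F_I-\mathbb E^s\!\int_0^\infty(\mu J_t+Bk^s_t)\,dt\ \le\ c_2\,\mathbb E^s\!\int_0^\infty k^s_tdt .$$

This says that monitoring is efficient. It holds in two basic cases, as we check in the Appendix.

- The intensity is a function of $J_{t-}$, possibly multiplied by a $\mathcal G_0$-measurable factor, and $\varepsilon\mu>B$. This includes the model of [20].
- The intensity is adapted to an exogenous filtration, and $\varepsilon\mu a_->Ba_+$.

**Assumption 2.2.** *The intensity is observable and $\alpha_t=A_t(J/I)$. Here $A_t(\xi)\in[a_-,a_+]$ is defined for non-increasing càdlàg paths $\xi$ in $[0,1]$, and satisfies*

$$|A_t(\xi)-A_t(\xi')|\le\ell\,\sup_{w<t}|\xi_w-\xi'_w| .$$

*It is Borel in $\xi$ and predictable, jointly, for an exogenous filtration $\mathcal Z$ with trivial $\mathcal Z_0$. The functional $A$, the filtration $\mathcal Z$ and its law do not depend on $I$.*

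This is mean-field contagion with public systematic factors. It covers $\alpha_t=a(J_{t-}/I)$ for Lipschitz $a$. It also covers the Hawkes intensity $\alpha_t=a_t+I^{-1}\int_{[0,t)}g(t-w)dN_w$, where $a$ is $\mathcal Z$-predictable, bounded and bounded away from zero, and $g\ge0$ has an integrable derivative.

**Assumption 2.3.** *There are a date $t_0\ge0$ and a continuous probability density $\pi$ on an interval $[1,\bar\theta]$, both independent of $I$, for which the model has the following form. On a space $(\Omega',\mathbb H,\mathbb P')$ with $\mathbb F\subset\mathbb H$, the loans have an $\mathbb H$-predictable hazard rate $\alpha'$. Let $\mathbb P_\theta$ be the Girsanov transform of $\mathbb P'$ that multiplies this rate by $\theta$ after $t_0$. Then*

$$\Omega=[1,\bar\theta]\times\Omega',\qquad \mathbb P(d\theta,d\omega)=\pi(\theta)d\theta\,\mathbb P_\theta(d\omega),$$

*and $\mathbb G$ is generated by $\mathbb H$ and the first coordinate $\Theta$.*

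In words, $\alpha_t=\Theta\alpha'_t$ after $t_0$, and nobody sees $\Theta$. The process $\alpha'$ may contain contagion and further hidden factors.

## 3 Optimal contracting in a large pool

### 3.1 Incentive compatibility and limited liability

The two lemmas of this subsection hold whether or not the intensity is observable. Whenever a contract has $s\ne0$, Assumption 2.1 is understood.

The bank's *stake* is its continuation utility

$$u_t=\mathbb E^s\Big[\int_{(t,\infty)}e^{-r(w-t)}\big(dD_w+Bk^s_wdw\big)\Big|\mathcal F_t\Big].$$

We measure the waste due to shirking and liquidation by

$$\Lambda=c_1\mathbb E^s\int_0^\infty k^s_tdt+\mu\,\mathbb E^s\int_\tau^\infty J_tdt,$$

where the first term is absent if $s=0$. For a fixed $T>0$, put

$$p_T=\tfrac12e^{-(1+\varepsilon)a_+T},\qquad \mathcal E_T=\{\tau\le T,\ J_T\ge p_TI\}.$$

Under any strategy, each loan survives until $T$ with probability at least $2p_T$.

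**Lemma 3.1.** *Let $(D,\tau,s)$ be incentive-compatible.*

(i) $F_I-v\ge U+r\,\mathbb E^s\int_0^\infty u_tdt+\Lambda$.

(ii) *We have $\mathbb P^s(\mathcal E_T)\le C\Lambda/I$. If $\mathbb Q$ is a probability with $\mathbb E^{\mathbb Q}[J_T]\ge2p_TI$, then*

$$\mathbb E^{\mathbb Q}\big[J_T1_{\{\tau>T\}}\big]\ge I\big(p_T-\mathbb Q(\mathcal E_T)\big).$$

(iii) *If $G\in\mathcal F_t$ and $s'$ agrees with $s$ outside $G\times(t,T]$, then*

$$\mathbb E^s[1_Gu_t]\ge B\,\mathbb E^{s'}\Big[1_G\int_t^T1_{\{w\le\tau\}}e^{-r(w-t)}k^{s'}_wdw\Big].$$

**Proof.** (i) By definition,

$$F_I-v=\Big(F_I-\mathbb E^s\!\int_0^\infty(\mu J_t+Bk_t^s)dt\Big)+\mu\mathbb E^s\!\int_\tau^\infty J_tdt+\mathbb E^s\Big[D_\infty+B\!\int_0^\infty k_t^sdt\Big].$$

The first two terms add up to at least $\Lambda$. The last equals $U+r\mathbb E^s\int_0^\infty u_tdt$, by Fubini's theorem and the identity $1=e^{-rw}+r\int_0^we^{-r(w-t)}dt$.

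(ii) A performing loan has expected residual life at least $1/((1+\varepsilon)a_+)$. Hence $\Lambda\ge c\,\mathbb E^s[J_T1_{\{\tau\le T\}}]$, which gives the first bound. The second follows from $J_T1_{\{\tau\le T\}}\le p_TI+I1_{\mathcal E_T}$.

(iii) The measures $\mathbb P^s$ and $\mathbb P^{s'}$ agree on $\mathcal G_t$ and outside $G$. Cancel the common terms in $U(s)\ge U(s')$. Then drop from the right-hand side the remaining payments and the benefits after $T$, which are non-negative. ∎

The second lemma says that a small deviation cannot make a very unlikely event likely.

**Lemma 3.2.** *Suppose that $s^i\le s'^i\le s^i+\eta/\varepsilon$ for all $i$, where $\int_0^\infty\eta_t^2\alpha_tJ_tdt\le H$ for a constant $H$. Then, for every event $\mathcal E$ and every $z>0$,*

$$\mathbb P^{s'}(\mathcal E)\le e^{H/2+z}\,\mathbb P^s(\mathcal E)+(1+\varepsilon)H/z^2 .$$

**Proof.** Let $\lambda^i$ and $(1+\eta^i)\lambda^i$ be the intensities of $N^i$ under $\mathbb P^s$ and $\mathbb P^{s'}$. Then $0\le\eta^i\le\varepsilon$ and $\sum_i\int(\eta^i)^2\lambda^idt\le H$. We have

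$$\log\frac{d\mathbb P^{s'}}{d\mathbb P^s}=\sum_i\int\log(1+\eta^i)\big(dN^i-(1+\eta^i)\lambda^idt\big)+\sum_i\int\big((1+\eta^i)\log(1+\eta^i)-\eta^i\big)\lambda^idt .$$

The second sum is at most $H/2$. Under $\mathbb P^{s'}$, the first is centred with variance at most $(1+\varepsilon)H$. Split $\mathcal E$ according to whether the first sum exceeds $z$, and apply Chebyshev's inequality. ∎

### 3.2 Reserve accounts

We next describe a simple device that gives all the upper bounds up to constants. Put

$$\bar b=\kappa/a_-,\qquad I_n=Ie^{-a_-n},\qquad n_I=\big\lfloor\log I/(2a_-)\big\rfloor,$$

so that $I_n\ge\sqrt I$ for $n\le n_I$.

A *charge* for a strategy $\bar s$ is a process $dX=\sum_{i\ge1}h^idN^i+h^0dt$ with bounded $\mathbb F$-predictable coefficients, such that $h^i\le\bar b$ for $i\ge1$ and

$$h^0_t+\sum_{i\ge1}h^i_t\,\alpha_t(1+\varepsilon s'^i_t)1_{\{t\le\tau^i\}}\ \ge\ Bk^{s'}_t\quad\text{for all }s',\text{ with equality for }s'=\bar s.\tag{3.1}$$

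**Contract 3.1.** *Fix an integer $T\ge0$, a charge $X$ for $\bar s$, and constants $W_n>\bar b$ for $T\le n<n_I$.*

(i) *During $[n,n+1]$ an account has balance*

$$R^n_t=W_n-\int_{(n,t]}1_{\{w\le\tau\}}e^{-r(w-n)}dX_w .$$

*The bank receives $e^rR^n_{n+1}$ at time $n+1$.*

(ii) *Unless it was liquidated by time $T$, the pool is liquidated as soon as the current balance is at most $\bar b$, and at time $n_I$ at the latest.*

(iii) *The recommended strategy is $s=\bar s1_{[0,\tau]}$.*

Downward jumps of the balance are at most $\bar b$, so payments are non-negative. Under a strategy $s'$, these payments and the private benefits after $T$ are together worth

$$\sum_ne^{-rn}W_n-\mathbb E^{s'}\int_{(T,\infty)}1_{\{t\le\tau\}}e^{-rt}\big(dX_t-Bk^{s'}_tdt\big)\ \le\ \sum_ne^{-rn}W_n,\tag{3.2}$$

with equality for $s'=s$, by (3.1). For $T=0$, the contract is therefore incentive-compatible.

**Lemma 3.3.** *Suppose that $k^{\bar s}\le m_n$ on $(n,n+1]$ and that*

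$$\int_n^{n+1}\sum_{i\ge1}(h_t^i)^2\alpha_t(1+\varepsilon\bar s_t^i)1_{\{t\le\tau^i\}}dt\le V_n\quad\text{on }\{J_n\le2I_n\},$$

*for constants $m_n\ge0$ and $V_n\ge2\bar b^2\log I$. Take $W_n=\bar b+Bm_n+\sqrt{8V_n\log I}$. Then the expected payments in Contract 3.1 are at most $e^r\sum_nW_n$, and*

$$\mu\,\mathbb E^s\Big[1_{\{\tau>T\}}\int_\tau^\infty J_tdt\Big]\le C\sqrt I .$$

See the Appendix for the proof. When the intensity is observable, we use $\bar s=0$ and

$$dX_t=b_t\,(dN_t-\alpha_tJ_tdt),\qquad b_t=\kappa/\alpha_t .\tag{3.3}$$

The penalty $b_t$ is the one found in [20]. With this charge, (3.1) is an equality for every $s'$. We can take $m_n=0$ and $V_n=2\kappa^2I_n/a_-$, which gives

$$\sum_{n\ge T}W_n\le CLe^{-a_-T/2},\qquad\text{with $C$ independent of $T$.}\tag{3.4}$$

### 3.3 Reduction to a backward equation

Assumption 2.2 is in force in this subsection. Let $x$ be the unique solution of

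$$x_t=1-\int_0^tA_w(x)x_w\,dw,$$

obtained by Picard iteration. It is $\mathcal Z$-adapted, and $e^{-a_+t}\le x_t\le e^{-a_-t}$. Put

$$\alpha^\infty_t=A_t(x),\qquad\sigma_t^2=\kappa^2x_t/\alpha^\infty_t,\qquad d_T=\sup_{t\le T}|J_t/I-x_t| .$$

**Lemma 3.4.** *For every fixed $T$ and every strategy $s$,*

$$\mathbb E^s[d_T^2]\le \frac CI\Big(1+\mathbb E^s\int_0^Tk^s_tdt\Big).$$

This is proved in the Appendix. It shows that the variance rate $b_t^2\alpha_tJ_t$ of the charge (3.3) is close to $I\sigma_t^2$.

#### 3.3.1 Formal derivation of a candidate

The following argument is heuristic and is not used in the proofs.

An early liquidation destroys value of order $I$. A contract that loses about $\sqrt I$ can only afford it with probability about $I^{-1/2}$. By raising all hazard rates by a factor $1+\eta$, the bank earns $\kappa\eta J$ per unit time and creates a log-likelihood ratio close to $\frac12\int\eta^2\alpha J\,dt$. It escapes liquidation as long as this stays below $\frac12\log I$.

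The bank's stake must cover what it can earn in this way. After rescaling $\eta$, this amount is $LY_t$, where

$$Y_t=\operatorname*{ess\,sup}\Big\{\mathbb E\Big[\int_t^\infty e^{-r(w-t)}\sigma_wg_w\,dw\Big|\mathcal Z_t\Big]:\ \int_t^\infty g_w^2dw\le1\Big\}.$$

The value scales like the square root of the remaining budget. Dynamic programming then produces the Hamiltonian $\sup_g(\sigma g-g^2Y/2)=\sigma^2/(2Y)$, and so the equation

$$dY_t=\Big(rY_t-\frac{\sigma_t^2}{2Y_t}\Big)dt+dM_t,\qquad M\text{ a }\mathcal Z\text{-martingale}.\tag{3.5}$$

#### 3.3.2 Solving the backward equation

Let $y_-=\kappa/\sqrt{a_+(2r+a_+)}$ and $y_+=\kappa/\sqrt{a_-(2r+a_-)}$.

**Proposition 3.5.** *Equation (3.5) has a unique $\mathcal Z$-adapted càdlàg solution such that $y_-\sqrt{x_t}\le Y_t\le y_+\sqrt{x_t}$ for all $t$.*

The proof is in the Appendix. From now on $Y$ is this solution. The process $q=\sigma^2/Y^2$ is bounded, and $M$ is bounded on bounded time intervals.

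Fix $\delta\in(0,1)$ and an integer $T\ge1$. By the Lipschitz property of $A$, we can choose $\delta'>0$ such that, for $t\le T$,

$$\sup_{w<t}|J_w/I-x_w|\le\delta'\quad\Longrightarrow\quad \frac{J_{t-}}{I\alpha_t}\le(1+\delta)\frac{x_t}{\alpha^\infty_t}.\tag{3.6}$$

Put

$$\widehat Y=(1+\delta)\sqrt I\,Y,\qquad\bar\rho=\sqrt{(1+\delta)\log I},\qquad\chi_t=b_t/\widehat Y_{t-},\qquad\lambda_t=\alpha_tJ_{t-}.$$

On $[0,T]$ we have $\chi\le C/\sqrt I$. Define a performance score by $\rho_0=\bar\rho$ and

$$d\rho_t=\tfrac12q_t\rho_t\,dt-\chi_t(dN_t-\lambda_tdt)-dK_t,\qquad dK_t=1_{\{\rho_t=\bar\rho\}}\big(\tfrac12q_t\bar\rho+\chi_t\lambda_t\big)dt .$$

The score falls by $\chi$ at each default. Between defaults it rises, until it reaches the cap $\bar\rho$.

**Contract 3.2.** *The recommended strategy is $s=0$. Let $R=\widehat Y\rho$.*

(i) *The pool is liquidated at the first time in $[0,T]$, if there is one, at which $\rho_t\le1$ or $|J_t/I-x_t|>\delta'$. Let $S$ be this time, and $S=T$ if there is none.*

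(ii) *Before $S$, the bank is paid $\widehat Y_tdK_t$. At $S$ it receives $R_S$.*

(iii) *From $T$ on, Contract 3.1 applies with the charge (3.3) and the constants $W_n$ of (3.4).*

As in [20], before $S$ the bank is paid only when its performance is at the cap. It then receives a servicing fee $\kappa J_t$ and a release of reserves $q_tR_t/2$.

### 3.4 The verification theorem

We can now state the main result for observable intensities.

**Theorem 3.6.** *Suppose that the intensity is observable.*

(i) *We have $\Gamma^0_I(0)\ge cL$, and $\Gamma_I^0(u)\le CL$ for all $u\ge0$.*

(ii) *Under Assumption 2.2, uniformly in $u\ge0$,*

$$\Gamma^0_I(u)=(LY_0-u)^++rL\int_0^\infty\mathbb E[Y_t]\,dt+o(L).$$

(iii) *Suppose moreover that $r>0$, and take any sequence $u^I\ge0$. Incentive-compatible contracts with $s=0$, $U\ge u^I$ and $v\ge v^0_I(u^I)-o(L)$ satisfy*

$$\mathbb E^s\int_0^\infty\big|u_t/L-Y_t\big|\,dt\longrightarrow0 .$$

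*Under Assumption 2.1, the three statements also hold for $\Gamma_I$, $v_I$ and contracts with arbitrary $s$.*

Two propositions lead to the theorem. The first evaluates the candidate, and the second bounds the stake in any good contract.

**Proposition 3.7.** *Under Assumption 2.2, Contract 3.2 is incentive-compatible, gives the bank $U\ge LY_0$, and satisfies*

$$\limsup_{I\to\infty}\frac{F_I-v}{L}\le(1+\delta)^{3/2}\Big(Y_0+r\int_0^\infty\mathbb E[Y_t]dt\Big)+Ce^{-a_-T/2},$$

*where $C$ does not depend on $\delta$ or $T$.*

**Proof.** For large $I$ we have $\chi\le1$. Hence $0\le\rho\le\bar\rho$ on $[0,S]$, and payments are non-negative.

*Incentives.* The process $\rho$ has finite variation and no jump in common with $Y$. Since $dY=(r-q/2)Ydt+dM$, integration by parts gives

$$dR_t=rR_tdt-b_t(dN_t-\lambda_tdt)-\widehat Y_tdK_t+(1+\delta)\sqrt I\,\rho_{t-}dM_t .\tag{3.7}$$

The last term is a martingale under every $\mathbb P^{s'}$, and $b(dN-\lambda dt)$ has drift $Bk^{s'}$. Therefore

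$$\mathbb E^{s'}\Big[\int_0^Se^{-rt}\widehat Y_tdK_t+e^{-rS}R_S+B\int_0^Se^{-rt}k^{s'}_tdt\Big]=R_0 .$$

Together with (3.2), this shows that $s=0$ is a best response and that $U\ge R_0\ge LY_0$.

*Payments.* By (3.7), the payments in part (ii) of the contract have expectation

$$R_0+r\,\mathbb E\int_0^SR_tdt\le(1+\delta)^{3/2}L\Big(Y_0+r\int_0^\infty\mathbb E[Y_t]dt\Big).$$

Those in part (iii) are bounded by Lemma 3.3 and (3.4).

*Liquidation.* Let $\varphi(\rho)=e^{-\rho^2/2}$. Up to $S$, (3.6) gives $\lambda\chi^2\le q/(1+\delta)$. For large $I$ we also have $e^{\bar\rho\chi}\le1+\delta$. Apart from the term in $dK$, the drift of $\varphi(\rho_t)$ under $\mathbb P$ is therefore

$$\varphi(\rho)\Big(-\tfrac12q\rho^2+\lambda\big(e^{\rho\chi-\chi^2/2}-1-\rho\chi\big)\Big)\le\tfrac12\rho^2\varphi(\rho)\big(-q+\lambda\chi^2e^{\bar\rho\chi}\big)\le0 .$$

The term in $dK$ is $\bar\rho\varphi(\bar\rho)dK$. Taking expectations in the equation for $\rho$ gives $\mathbb E[K_S]\le C\bar\rho$. Hence

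$$e^{-1/2}\,\mathbb P(\rho_S\le1)\le\mathbb E[\varphi(\rho_S)]\le(1+C\bar\rho^2)\varphi(\bar\rho)\le CI^{-(1+\delta)/2}\log I .$$

By Lemma 3.4, $\mathbb P(d_T\ge\delta')\le C/I$. A liquidation destroys at most $\mu I/a_-$ in conditional expectation, so liquidations in $[0,T]$ cost $o(L)$. Later ones cost $O(\sqrt I)$, by Lemma 3.3.

Since $s=0$, the difference $F_I-v$ is the sum of the expected payments and the expected liquidation loss. The bound follows. ∎

**Proposition 3.8.** *Consider a sequence of incentive-compatible contracts with $\Lambda=O(L)$.*

(i) *We have $\liminf U/L\ge c$.*

(ii) *Under Assumption 2.2, $\mathbb E^s[(Y_t-u_t/L)^+]\to0$ for every $t\ge0$.*

**Proof.** (i) Let $\eta=\sqrt{\log I/(2a_+I)}$. Take $s'^i=s^i\vee(\eta/\varepsilon)$ on $(0,1]$, and $s'=s$ elsewhere. By Lemma 3.1(ii), $\mathbb P^s(\mathcal E_1)=O(L/I)$. Lemma 3.2, with $H=\frac12\log I$ and $z=\frac18\log I$, then gives $\mathbb P^{s'}(\mathcal E_1)\to0$. Since $Bk^{s'}\ge\kappa\eta J$ on $(0,1]$, parts (iii) and (ii) of Lemma 3.1 yield

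$$U\ge\mathbb E^s[u_0]\ge e^{-r}\kappa\eta I\,\big(p_1-o(1)\big).$$

(ii) Fix $T>t$ and $\delta\in(0,1)$, and let $G=\{u_t<LY_t\}$. For $w\in(t,T]$, put

$$\beta_w=\exp\Big(-\frac12\int_t^wq_{w'}dw'\Big),\qquad g_w=\frac{\beta_w\sigma_w}{Y_{w-}},\qquad\eta_w=(1-\delta)\,g_w\sqrt{\frac{\log I}{I\alpha_w^\infty x_w}} .$$

Then $\int_t^Tg_w^2dw=1-\beta_T^2\le1$, and $\eta\le\varepsilon$ for large $I$. Let $\zeta$ be the first time at which $\int_t^\cdot\eta^2\alpha J\,dw$ reaches $(1-\delta)\log I$, with $\zeta=\infty$ if this does not happen by $T$. Take $s'^i=s^i\vee(\eta/\varepsilon)$ on $G\times(t,T\wedge\zeta]$, and $s'=s$ elsewhere. Write $\mathbb Q=\mathbb P^{s'}$.

*The deviation goes unpunished.* Lemma 3.2, with $H=(1-\delta)\log I$ and $z=\frac\delta4\log I$, gives

$$\mathbb Q(\mathcal E)\le I^{1/2-\delta/4}\,\mathbb P^s(\mathcal E)+C/\log I\qquad\text{for every event }\mathcal E .$$

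By Lemmas 3.1(ii) and 3.4, the events $\mathcal E_T$ and $\{d_T>\delta'\}$ have $\mathbb P^s$-probability $O(L/I)$, for each fixed $\delta'>0$. Their $\mathbb Q$-probabilities thus tend to zero, and in particular $d_T\to0$ in $\mathbb Q$-probability. As $x_T\ge2p_T$, it follows that $\mathbb Q(\tau\le T)\to0$. Moreover,

$$\int_t^T\eta_w^2\alpha_wJ_w\,dw\le(1-\delta)^2(1+Cd_T)\log I,$$

so that $\mathbb Q(\zeta\le T)\to0$ as well.

*The gain from the deviation.* On $G\times(t,T\wedge\zeta]$,

$$Bk^{s'}_w\ge\kappa\eta_wJ_w=(1-\delta)L\,\sigma_wg_w\,\frac{J_w}{Ix_w}.$$

The factors multiplying $L$ are bounded uniformly in $I$. Lemma 3.1(iii) therefore gives

$$\frac{\mathbb E^s[1_Gu_t]}L\ge(1-\delta)\,\mathbb E^{\mathbb Q}\Big[1_G\int_t^Te^{-r(w-t)}\sigma_wg_w\,dw\Big]-o(1).$$

By (3.5),

$$d\big(e^{-r(w-t)}\beta_wY_w\big)=e^{-r(w-t)}\big(-\sigma_wg_w\,dw+\beta_wdM_w\big),$$

and $M$ is a $\mathbb Q$-martingale. The expectation on the right thus equals $\mathbb E^{\mathbb Q}[1_G(Y_t-e^{-r(T-t)}\beta_TY_T)]$. Since $\mathbb Q=\mathbb P^s$ on $\mathcal F_t$, we obtain

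$$\mathbb E^s\big[(Y_t-u_t/L)^+\big]=\mathbb E^s\big[1_G(Y_t-u_t/L)\big]\le\delta y_++y_+e^{-a_-T/2}+o(1).$$

Let $I\to\infty$, and then $\delta\to0$ and $T\to\infty$. ∎

**Proof of Theorem 3.6.** A lump sum paid at time $0$ does not affect incentives. Adding a lump sum $u$ to Contract 3.1, with $T=0$ and the charge (3.3), gives $\Gamma^0_I(u)\le CL$. Adding $(u-LY_0)^+$ to Contract 3.2, and letting $\delta\to0$ and $T\to\infty$ in Proposition 3.7, gives the upper bound in (ii). Both bounds pass to $\Gamma_I\le\Gamma_I^0$.

For the converse, take any sequence $u^I$, and contracts with $U\ge u^I$ that are optimal up to $o(L)$ in the class considered. By Lemma 3.1(i),

$$F_I-u^I-v\ \ge\ (U-u^I)+r\,\mathbb E^s\int_0^\infty u_tdt+\Lambda .\tag{3.8}$$

The left-hand side is $O(L)$, so Proposition 3.8 applies. Its first part, with $u^I=0$, completes (i).

Its second part at $t=0$ gives $U-u^I\ge(LY_0-u^I)^+-o(L)$. Since $Y_t\le y_+e^{-a_-t/2}$, dominated convergence also gives

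$$\mathbb E^s\int_0^\infty(Y_t-u_t/L)^+dt\longrightarrow0 .\tag{3.9}$$

As $\mathbb E^s[Y_t]=\mathbb E[Y_t]$, inserting these estimates in (3.8) proves (ii).

Finally, if $r>0$, then (ii) and (3.8) give $\mathbb E^s\int_0^\infty(u_t/L-Y_t)dt\le o(1)$. Together with (3.9), this proves (iii). ∎

### 3.5 Explicit cases

Without systematic factors, $M=0$ and (3.5) is linear in $Y^2$, so that

$$Y_t^2=\kappa^2\int_t^\infty e^{-2r(w-t)}\frac{x_w}{\alpha^\infty_w}\,dw .$$

The stake $LY_t$ is then $\sqrt{\log I}$ standard deviations of the future discounted charges. It is a value-at-risk requirement, at a level close to $1-I^{-1/2}$. With systematic factors, the term $dM$ in (3.7) indexes the stake on them.

In the Markov model of [20] with $\alpha_t=a(J_{t-}/I)$, put $b_j=\kappa/a(j/I)$. For $r=0$, the contract of [20] avoids liquidation altogether with a stake $\sum_jb_j$, which is linear in $I$. Theorem 3.6 shows that investors do best, at leading order, with the much smaller stake $(\log I\sum_jb_j^2)^{1/2}$.

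For a constant intensity $\alpha$, we have $Y_t=\kappa e^{-\alpha t/2}/\sqrt{\alpha(\alpha+2r)}$, and

$$\Gamma^0_I(0)\sim\frac B\varepsilon\sqrt{\frac{\alpha+2r}{\alpha^3}}\,\sqrt{I\log I}.$$

Take $B=0.002$, $\varepsilon=0.25$ and $r=0.02$ as in [20], with $\alpha=0.05$ and $I=10^4$. The leading terms give an initial stake of $0.36\%$ of face value and an agency cost of $0.65\%$.

## 4 What happens when the intensity is hidden?

Under frailty, uniform shirking looks exactly like a worse draw of the hidden factor. The charge (3.3) is no longer available, and the orders of magnitude change.

**Theorem 4.1.** *Let Assumption 2.3 hold.*

(i) *We have $cI\le\Gamma_I^0(0)\le CI$.*

(ii) *Under Assumption 2.1,*

$$c\,I^{2/3}(\log I)^{1/3}\le\Gamma_I(0)\le C\,I^{2/3}(\log I)^{1/3}.$$

(iii) *If $r>0$ and $t_0>0$, the same bounds hold for $\Gamma^0_I(u)$ and $\Gamma_I(u)$, uniformly in $u\ge0$.*

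In case (iii), the cost is a loss of social surplus, whatever the bank's bargaining power.

The upper bound in (ii) rests on one observation. The bank cannot make a neglected loan any riskier. Neglected loans therefore provide a benchmark that it cannot inflate.

**Contract 4.1.** *Put $m_n=\lceil I_n^{2/3}(\log I)^{1/3}\rceil$. At time $t\in(n,n+1]$, the control group consists of the $m_t=\min(m_n,J_{t-})$ performing loans with the lowest indices. The strategy $\bar s$ neglects these loans and monitors all the others. Contract 3.1 is used with $T=0$ and the charge*

$$h^i_t=\begin{cases}\bar b&\text{outside the control group},\\-\bar b\gamma_t&\text{in the control group},\end{cases}\qquad h^0_t=Bm_t,\qquad\gamma_t=\frac{J_{t-}-m_t}{(1+\varepsilon)m_t},$$

*where $\gamma_t=0$ if $J_{t-}=0$. The constants $W_n$ are those of Lemma 3.3, with $V_n=6\bar b^2a_+I_n^2/m_n$.*

**Proposition 4.2.** *For any intensity with values in $[a_-,a_+]$, Contract 4.1 is incentive-compatible. Under Assumption 2.1, it satisfies $F_I-v\le CI^{2/3}(\log I)^{1/3}$.*

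**Proof.** Split $k^{s'}=k^{\rm out}+k^{\rm in}$ according to the control group, so that $k^{\rm in}\le m$. Since $J_--m=\gamma(1+\varepsilon)m$, the left-hand side of (3.1) is

$$Bm+\bar b\alpha\big(J_--m+\varepsilon k^{\rm out}\big)-\bar b\gamma\alpha\big(m+\varepsilon k^{\rm in}\big)=Bm+\bar b\alpha\varepsilon\big(k^{\rm out}+\gamma(m-k^{\rm in})\big).$$

As $\bar b\alpha\varepsilon\ge B$, this is at least $Bk^{s'}$, with equality for $s'=\bar s$. So $X$ is a charge, and the contract is incentive-compatible.

The integrand in Lemma 3.3 is at most $\bar b^2a_+(J_n+J_n^2/m_n)$. For large $I$ we have $m_n\le I_n$, so this is at most $V_n$ on $\{J_n\le2I_n\}$. Also $V_n\ge c\sqrt I$, and the lemma applies. Since $I_n^2\log I\le m_n^3$, we get $W_n\le Cm_n$.

Assumption 2.1 gives $F_I-\mu\mathbb E^s\int_0^\infty J_tdt\le(B+c_2)\sum_nm_n$. Adding the payments and the liquidation loss, we find

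$$F_I-v\le C\sum_{n<n_I}m_n+C\sqrt I\le CI^{2/3}(\log I)^{1/3}.\qquad∎$$

The contract uses nothing about the law of the intensity except its bounds. Since (3.1) holds pointwise, it remains incentive-compatible if the bank observes the hidden factors.

One might hope to remove the logarithm by enlarging the control group only when defaults look suspicious. The next proof shows why this fails. A larger control group gives the bank larger private benefits, which it could obtain by deviating.

**Proposition 4.3.** *Let Assumption 2.3 hold, and put $\Xi=\mathbb E^s[u_{t_0}]+\Lambda$. Every incentive-compatible contract with $s=0$ satisfies $\Xi\ge cI$. Under Assumption 2.1, every incentive-compatible contract satisfies $\Xi\ge cI^{2/3}(\log I)^{1/3}$.*

**Proof.** Let $T=t_0+1$. Choose a non-degenerate compact interval $\Delta$ and $\delta_0>0$ such that

$$(1+\delta_0)(1+\varepsilon/2)\le1+\varepsilon,\qquad\pi\ge c\ \text{ on }(1+\delta)\Delta\ \text{ for all }\delta\in[0,\delta_0].$$

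For $\delta\in(0,\delta_0]$, define $s'$ on $(t_0,T]$ by

$$1+\varepsilon s'^i=\min\big\{(1+\delta)(1+\varepsilon s^i),\ 1+\varepsilon\big\},$$

and let $s'=s$ elsewhere. Write $\mathbb P^s_\theta$ for the law on $\Omega'$ given $\Theta=\theta$ and the strategy $s$. On $\mathcal H_T$, consider

$$\mathbb Q=\frac1{|\Delta|}\int_\Delta\mathbb P^{s'}_\theta\,d\theta,\qquad\widetilde{\mathbb Q}=\frac1{|\Delta|}\int_\Delta\mathbb P^s_{(1+\delta)\theta}\,d\theta .$$

By the choice of $\Delta$, we have $\mathbb Q\le C\mathbb P^{s'}$ and $\widetilde{\mathbb Q}\le C\mathbb P^s$ on $\mathcal H_T$. Parts (iii) and (ii) of Lemma 3.1 then give

$$\mathbb E^{\mathbb Q}\int_{t_0}^T1_{\{t\le\tau\}}k^{s'}_tdt\le C\Xi,\qquad\widetilde{\mathbb Q}(\mathcal E_T)\le C\Xi/I .\tag{4.1}$$

On $(t_0,T]$ we have $k^{s'}\ge\delta J/\varepsilon$. Using Lemma 3.1(ii) again, we obtain, for a constant $C_1$ independent of $\delta$,

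$$\delta I\big(p_T-\mathbb Q(\mathcal E_T)\big)\le C_1\Xi .\tag{4.2}$$

*Permanent monitoring.* If $s=0$, the hazard rates under $\mathbb P_\theta^{s'}$ and $\mathbb P^s_{(1+\delta)\theta}$ coincide up to $T$. Hence $\mathbb Q=\widetilde{\mathbb Q}$. Taking $\delta=\delta_0$ in (4.2) and using (4.1) gives $\Xi\ge cI$.

*General contracts.* Let $\lambda^i$ and $(1+z^i)\lambda^i$ be the intensities of $N^i$ under $\mathbb P_\theta^{s'}$ and $\mathbb P^s_{(1+\delta)\theta}$ on $[0,T]$. Then $0\le z^i\le\delta$. Moreover $z^i_t=0$ unless $t>t_0$ and $s^i_t\ge1/2$. In that case $t\le\tau$, because $s$ vanishes after $\tau$, and $s'^i_t\ge1/2$. The relative entropy on $\mathcal H_T$ therefore satisfies

$$\operatorname{Ent}\big(\mathbb P_\theta^{s'}\,\big|\,\mathbb P^s_{(1+\delta)\theta}\big)=\mathbb E^{s'}_\theta\sum_i\int_0^T\big(z_t^i-\log(1+z_t^i)\big)\lambda_t^idt\le C\delta^2\,\mathbb E^{s'}_\theta\int_{t_0}^T1_{\{t\le\tau\}}k^{s'}_tdt .$$

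By joint convexity of relative entropy and (4.1), $\operatorname{Ent}(\mathbb Q|\widetilde{\mathbb Q})\le C\delta^2\Xi$. The data-processing inequality for the event $\mathcal E_T$ gives

$$\mathbb Q(\mathcal E_T)\log\frac1{\widetilde{\mathbb Q}(\mathcal E_T)}\le C\delta^2\Xi+\log2 .\tag{4.3}$$

We may assume that $\Xi\le I^{3/4}$, since otherwise there is nothing to prove. Take $\delta=2C_1(\Xi+1)/(p_TI)$, which is at most $\delta_0$ for large $I$. Then (4.2) forces $\mathbb Q(\mathcal E_T)\ge p_T/2$, while (4.1) gives $\widetilde{\mathbb Q}(\mathcal E_T)\le CI^{-1/4}$. Thus (4.3) yields

$$\frac{p_T}2\Big(\frac14\log I-C\Big)\le C\,\frac{(\Xi+1)^3}{I^2}+\log2,$$

which is the required bound. ∎

**Proof of Theorem 4.1.** Paying $u$ and liquidating at once gives $\Gamma_I^0(u)\le F_I\le\mu I/a_-$. Adding a lump sum $u$ to Contract 4.1 gives the upper bound on $\Gamma_I(u)$.

For the lower bounds, note that $U$, and $\mathbb E^s[u_t]$ for every $t\le t_0$, are at least $e^{-rt_0}\mathbb E^s[u_{t_0}]$. By Lemma 3.1(i), every incentive-compatible contract satisfies $F_I-v\ge c\Xi$. If $rt_0>0$, it even satisfies $F_I-U-v\ge c\Xi$. Proposition 4.3 concludes. ∎

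We can now compare the two sources of correlation directly.

**Corollary 4.4.** *Let Assumptions 2.1 and 2.3 hold. Let $\tilde\alpha$ be the $\mathbb F$-predictable projection of $\alpha$ under $\mathbb P$. Then $(\Omega,\mathbb F,\mathbb P,\tilde\alpha)$ is a model with observable intensity, in which all public data have the same law under monitoring. Its agency cost is $O(\sqrt{I\log I})$, even with permanent monitoring. In the original model, the agency cost has order $I^{2/3}(\log I)^{1/3}$, and order $I$ with permanent monitoring.*

**Proof.** The process $\tilde\alpha$ takes values in $[a_-,a_+]$, and $\tilde\alpha_t1_{\{t\le\tau^i\}}$ is the $\mathbb F$-intensity of $N^i$. Apply Theorem 3.6(i) to the new model and Theorem 4.1 to the original one. ∎

For example, let $\alpha_t=a\Theta$ for a constant $a>0$, with $\varepsilon\mu>B$, and suppose that only defaults are observed. Then $\tilde\alpha$ is $a$ times the posterior mean of $\Theta$. It jumps up at each default and decays in between, as a contagious intensity does. No amount of data on monitored pools can tell the two models apart, so such data cannot determine the stake that a bank should retain.

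We have determined only the orders of magnitude in Theorem 4.1. The exact constants under frailty remain open.

## Appendix

**The examples following Assumption 2.1.** Suppose that $\alpha_t=\Theta a_{J_{t-}}$, with $\Theta$ measurable for $\mathcal G_0$. The process $N$ has intensity $\alpha(J_-+\varepsilon k^s)$ under $\mathbb P^s$. Hence

$$\mathbb E^s\int_0^\infty(J_t+\varepsilon k_t^s)dt=\mathbb E^s\int_0^\infty\frac{dN_t}{\alpha_t}=\mathbb E[\Theta^{-1}]\sum_{j=1}^I\frac1{a_j},$$

which does not depend on $s$. The assumption holds with $c_1=c_2=\varepsilon\mu-B$.

Suppose instead that $\alpha$ is adapted to an exogenous filtration $\mathcal Z$. Let

$$\Pi_t=\mu\,\mathbb E\Big[\int_t^\infty e^{-\int_t^w\alpha}\,dw\,\Big|\,\mathcal Z_t\Big]\in[\mu/a_+,\mu/a_-].$$

This process has drift $\alpha\Pi-\mu$ and does not jump with $N$. So $J\Pi$ has drift $-\mu J-\varepsilon\alpha\Pi k^s$ under $\mathbb P^s$. It follows that

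$$F_I=I\,\mathbb E[\Pi_0]=\mathbb E^s\int_0^\infty(\mu J_t+\varepsilon\alpha_t\Pi_tk^s_t)\,dt .$$

The assumption holds with $c_1=\varepsilon\mu a_-/a_+-B$ and $c_2=\varepsilon\mu a_+/a_-$. ∎

**Proof of Lemma 3.3.** Let $M^n_t=\int_{(n,t]}1_{\{w\le\tau\}}e^{-r(w-n)}(dX_w-Bk^s_wdw)$. By (3.1), this is a $\mathbb P^s$-martingale. Since $R^n\le W_n-M^n$, we have $\mathbb E^s[R^n_{n+1}]\le W_n$, which bounds the payments.

Put $z_n=\sqrt{8V_n\log I}$. As $R^n\ge\bar b+z_n-M^n$, the $n$-th account can trigger liquidation only if $M^n$ reaches $z_n$. The martingale $M^n$ is a compensated sum of jumps, each at most $\bar b$, and $e^y-1-y\le y^2$ for $y\le1$. Hence $\exp(\vartheta M^n-\vartheta^2\langle M^n\rangle)$ is a supermartingale for $0<\vartheta\le1/\bar b$. The choice $\vartheta=z_n/(2V_n)$ is allowed because $V_n\ge2\bar b^2\log I$. The maximal inequality gives

$$\mathbb P^s\Big(\sup_{t\le n+1}M^n_t\ge z_n,\ J_n\le2I_n\Big)\le e^{-z_n^2/(4V_n)}=I^{-2}.$$

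Any $p$ given loans all survive until $n$ with probability at most $e^{-pa_-n}$. Summing over subsets of loans gives $\mathbb E^s[2^{J_n}]\le(1+e^{-a_-n})^I\le e^{I_n}$. Hence

$$\mathbb P^s(J_n>2I_n)\le e^{-I_n/3}\le e^{-\sqrt I/3}.$$

Thus $\mathbb P^s(T<\tau<n_I)\le n_I(I^{-2}+e^{-\sqrt I/3})$, and these liquidations cost $O(1)$. Liquidation at $n_I$ costs at most $(\mu/a_-)\mathbb E^s[J_{n_I}]\le(\mu/a_-)I_{n_I}\le C\sqrt I$. ∎

**Proof of Lemma 3.4.** Write $N=\int\alpha(J+\varepsilon k^s)dt+M'$, where $M'$ is a $\mathbb P^s$-martingale with $\mathbb E^s[(M'_T)^2]=\mathbb E^s[N_T]\le I$. Comparing with the equation for $x$ gives, for $t\le T$,

$$d_t\le(a_++\ell)\int_0^td_w\,dw+\frac{\varepsilon a_+}I\int_0^Tk^s_wdw+\frac1I\sup_{w\le T}|M'_w| .$$

Apply Gronwall's lemma and Doob's inequality, and use $I^{-1}\int_0^Tk^s_wdw\le T$. ∎

**Proof of Proposition 3.5.** Put $y=Y/\sqrt x$. Since $dx=-\alpha^\infty x\,dt$, equation (3.5) says that $y_t+\int_0^tf(w,y_w)dw$ is a $\mathcal Z$-martingale, where

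$$f(t,z)=\frac{\kappa^2}{2\alpha_t^\infty z}-\Big(r+\frac{\alpha^\infty_t}2\Big)z .$$

We have $f(t,y_-)\ge0\ge f(t,y_+)$. There is also a constant $m>a_-/2$ such that $-m\le\partial_zf\le-a_-/2$ on $[y_-,y_+]$.

For a càdlàg $\mathcal Z$-adapted process $y$ with values in $[y_-,y_+]$, the martingale property is equivalent to $y=\Phi(y)$, where

$$\Phi(y)_t=\mathbb E\Big[\int_t^\infty e^{-m(w-t)}\big(my_w+f(w,y_w)\big)dw\,\Big|\,\mathcal Z_t\Big].$$

The function $z\mapsto mz+f(t,z)$ is non-decreasing, maps $[y_-,y_+]$ into $[my_-,my_+]$, and has Lipschitz constant at most $m-a_-/2$. So $\Phi$ maps this set of processes into itself. It is a contraction for the essential supremum norm, with ratio at most $1-a_-/(2m)$. Banach's fixed point theorem gives existence and uniqueness. ∎

## References

[1] Ankirchner, S., Jeanblanc, M., Kruse, T. (2014). BSDEs with singular terminal condition and a control problem with constraints, *SIAM Journal on Control and Optimization*, 52, 893–913.

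[2] Azizpour, S., Giesecke, K., Schwenkler, G. (2018). Exploring the sources of default clustering, *Journal of Financial Economics*, 129, 154–183.

[3] Bhaskar, V., Mailath, G. (2019). The curse of long horizons, *Journal of Mathematical Economics*, 82, 74–89.

[4] Biais, B., Mariotti, T., Rochet, J.-C., Villeneuve, S. (2010). Large risks, limited liability, and dynamic moral hazard, *Econometrica*, 78, 73–118.

[5] Bovo, A., De Angelis, T., Villeneuve, S. (2026). A continuous-time dynamic contracting problem with limited liability and finite horizon, arXiv:2609.18287.

[6] Cvitanić, J., Possamaï, D., Touzi, N. (2018). Dynamic programming approach to principal–agent problems, *Finance and Stochastics*, 22, 1–37.

[7] DeMarzo, P., Sannikov, Y. (2006). Optimal security design and dynamic capital structure in a continuous-time agency model, *Journal of Finance*, 61, 2681–2724.

[8] DeMarzo, P., Sannikov, Y. (2017). Learning, termination, and payout policy in dynamic incentive contracts, *Review of Economic Studies*, 84, 182–236.

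[9] Diamond, D. (1984). Financial intermediation and delegated monitoring, *Review of Economic Studies*, 51, 393–414.

[10] Duffie, D., Eckner, A., Horel, G., Saita, L. (2009). Frailty correlated default, *Journal of Finance*, 64, 2089–2123.

[11] Frick, M., Iijima, R., Ishii, Y. (2023). Monitoring with rich data, arXiv:2312.16789.

[12] Hartman-Glaser, B., Piskorski, T., Tchistyi, A. (2012). Optimal securitization with moral hazard, *Journal of Financial Economics*, 104, 186–202.

[13] Hernández Santibáñez, N., Possamaï, D., Zhou, C. (2020). Bank monitoring incentives under moral hazard and adverse selection, *Journal of Optimization Theory and Applications*, 184, 988–1035.

[14] Holmström, B. (1982). Moral hazard in teams, *Bell Journal of Economics*, 13, 324–340.

[15] Hörner, J., Takahashi, S. (2016). How fast do equilibrium payoff sets converge in repeated games?, *Journal of Economic Theory*, 165, 332–359.

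[16] Kršek, D., Possamaï, D. (2023). Randomisation with moral hazard: a path to existence of optimal contracts, arXiv:2311.13278.

[17] Laux, C. (2001). Limited-liability and incentive contracting with multiple projects, *RAND Journal of Economics*, 32, 514–526.

[18] Malamud, S., Rui, H., Whinston, A. (2013). Optimal incentives and securitization of defaultable assets, *Journal of Financial Economics*, 107, 111–135.

[19] Pagès, H. (2013). Bank monitoring incentives and optimal ABS, *Journal of Financial Intermediation*, 22, 30–54.

[20] Pagès, H., Possamaï, D. (2014). A mathematical treatment of bank monitoring incentives, *Finance and Stochastics*, 18, 39–73.

[21] Prat, J., Jovanovic, B. (2014). Dynamic contracts when the agent's quality is unknown, *Theoretical Economics*, 9, 865–914.

[22] Radner, R. (1985). Repeated principal-agent games with discounting, *Econometrica*, 53, 1173–1198.

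[23] Sannikov, Y. (2008). A continuous-time version of the principal-agent problem, *Review of Economic Studies*, 75, 957–984.

[24] Sugaya, T., Wolitzky, A. (2025). Nonrecursive dynamic incentives: a rate of convergence approach, *Theoretical Economics*, 20, 1461–1520.
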